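\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bD}{\underline{\Delta}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\gh}{\widehat{\mathfrak g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
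\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Verma modules at the critical level]{Gauss decomposition and Verma modules of quantum affine algebras at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Verma modules of a quantum affine algebra at the critical level, for every highest weight and every $q$ that is not a root of unity. Using a factorization of the positive part of the algebra adapted to the highest weight, we show that the endomorphism algebra is polynomial, that the module is free over it, and that the self-extensions are its differential forms. The Kac--Kazhdan character formula follows. In the untwisted types the endomorphisms are freely generated by the Reshetikhin--Semenov-Tian-Shansky currents, which answers a question of Ding and Etingof.
\end{abstract}

\maketitle

\section{Introduction}

At the critical level the Verma modules of an affine Lie algebra acquire singular vectors of imaginary weight. Kac and Kazhdan \cite{KK} conjectured that the generic irreducible character is then a product over the real roots alone; proofs were given in \cite{Ha,Ku,FF,Sz}. For an arbitrary critical weight, the endomorphism algebra of the Verma module is a polynomial algebra and the module is free over it \cite{FG}, \cite[Ch.~9]{Fr}. Frenkel and Teleman \cite{FT} identified the self-extensions with differential forms. These theorems underlie the theory of restricted Verma modules \cite{AF}. Their proofs use Wakimoto modules or the commutative associated graded of the enveloping algebra.

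For quantum affine algebras, Reshetikhin and Semenov-Tian-Shansky \cite{RS} constructed central currents $\ell_V(z)$ from the $L$-operators. Ding and Etingof \cite{DE} proved that the currents of the fundamental modules freely generate the singular vectors when $q$ is formal and the highest weight is an indeterminate. They treated special highest weights for $\mathfrak{sl}_2$ only, and suggested that the result extends to all types, noting that their method does not reach it \cite[Cor.~4.2 and the following Remark]{DE}. The currents were later related to deformed $W$-algebras \cite{FR1,FR2}, and explicit formulas were found in type $A$ \cite{FJMR,JLM} and for $\mathfrak{gl}_{M|N}$ \cite{JLZ}. For formal $q$, statements that do not mention generators can be transported from the Lie algebra by the equivalence of Etingof and Kazhdan \cite{EK}. This does not cover every complex $q$, nor weights without a classical limit, and it does not identify the generators.

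Our tool resembles one used in the comparison of the $R$-matrix and Drinfeld presentations, begun by Ding and Frenkel \cite{DF} and carried out for type $A^{(2)}_{2n-1}$ by Jing, Zhang and Liu \cite{JZL}. There the triangular factorization of the universal $R$-matrix \cite{KT,Da1,Da2} gives a Gauss decomposition $L=FHE$, and the central series are computed from the diagonal factor $H$.

We make a similar reduction to a diagonal factor for an arbitrary critical Verma module $M$, by factoring the positive part of the algebra (see Remark~\ref{rem:FHE}). The standard Gauss decomposition loses information at special weights, so we choose the decomposition according to the highest weight. For all affine types and all $q$ that are not roots of unity, we prove that $S=\End_U M$ is a polynomial algebra and that $\Ext^j(M,M)\cong\Omega^j_S$ (Theorem~\ref{thm:end}). We show that $M$ is free over $S$ (Theorem~\ref{thm:free}), and we determine when $M/S_+M$ is simple, which gives the Kac--Kazhdan formula (Theorem~\ref{thm:KK}). These results also hold at the other levels where imaginary singular vectors occur. For the untwisted types we then prove that the fundamental currents freely generate $S$ at every critical weight (Theorem~\ref{thm:main}). We do not prove this last statement for the twisted types.

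Some ingredients have earlier versions. The filtration of Section~3 is of Harder--Narasimhan type; compare \cite{BKT,TW}. Lemma~\ref{lem:braided} is a homological form of the computation in \cite{BO}. The idea of testing independence on the Drinfeld--Cartan generators is due to \cite{DE}, and the substitution in Proposition~\ref{prop:jac} linearizes the Weyl group symmetry of $q$-characters \cite{FH}.

\section{Quantum affine algebras}

\subsection{Drinfeld--Jimbo presentation}
Let $\gh$ be an affine Kac--Moody algebra, twisted or not, with simple roots $\al_0,\dots,\al_r$. Write $Q$ for the root lattice, $Q_+$ for its positive cone, $\de$ for the null root and $m_n$ for the multiplicity of $n\de$. We normalize the invariant form so that the $d_i=(\al_i,\al_i)/2$ are coprime positive integers. The form is positive semidefinite, with radical $\ZZ\de$.

Fix $q\in\CC^\times$, not a root of unity, and put $q_i=q^{d_i}$. The algebra $U=U_q(\gh)$ is generated by $E_i$, $F_i$ and a multiplicative family $K_\be$ $(\be\in Q)$, subject to the Serre relations and
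\begin{gather*}
K_\be E_iK_{-\be}=q^{(\be,\al_i)}E_i,\qquad K_\be F_iK_{-\be}=q^{-(\be,\al_i)}F_i,\\
[E_i,F_j]=\de_{ij}\frac{K_{\al_i}-K_{-\al_i}}{q_i-q_i^{-1}}.
\end{gather*}
Let $A$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. The degree of a homogeneous $x\in A$ is denoted by $|x|\in Q_+$. Duals are always graded duals.

Equip $A\ot A$ with the braided product
\begin{equation}\label{braid}
(a\ot b)(c\ot d)=q^{(|b|,|c|)}ac\ot bd.
\end{equation}
There is a coassociative homomorphism $\bD:A\to A\ot A$, written $\bD(x)=\sum x'\ot x''$, for which the $E_i$ are primitive. The coproduct of $U$ is given on $A$ by $\Delta(x)=\sum x'K_{|x''|}\ot x''$.

We use two standard facts; see \cite{Lu,Be,Da1,Da2,BN}. They hold for our $q$ because the Gram determinants of the PBW bases have only cyclotomic factors.

\smallskip
(F1) $A$ has a nondegenerate symmetric form with $(E_i,E_j)=\de_{ij}$ and $(x,yz)=\sum(x',y)(x'',z)$.

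(F2) Divide the positive real roots into two classes by the sign of their image in $Q/\ZZ\de$, taken with respect to the standard finite positive system. Then $A$ has a basis of ordered monomials $xh\bar x$. Here $x$ and $\bar x$ are monomials in the root vectors of the two classes, and $h$ is a monomial in the imaginary root vectors. The latter generate a polynomial algebra $\Hc$, with $m_n$ generators in degree $n\de$, which is orthogonal to all other basis monomials. In particular, $\ch A=\prod_{\al>0}(1-e^\al)^{-\mult\al}$.
\smallskip

By (F1) we identify $U^-$ with $A^*$, with the product $(fg)(x)=\sum f(x')g(x'')$ and with $F_i(E_j)=\de_{ij}$.

\subsection{Verma modules}
Let $\la:Q\to\CC^\times$ be a character, $\la_i=\la(\al_i)$, and let $M=U^-v$ be the Verma module with $K_\be v=\la(\be)v$. As a vector space $M=A^*$. Define characters $t$ and $t_\ga$ of $Q$ by
\[
t(\al_i)=\la_i^2q_i^2,\qquad t_\ga(\be)=t(\be)\,q^{-(\be,\ga)}.
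\]
The level is \emph{critical} if $t(\de)=1$.

On any $Q$-graded $A$-bimodule put
\begin{equation}\label{ad}
\ad(E_i)\,p=E_ip-\la_i^{-2}q^{(\al_i,|p|)}\,pE_i.
\end{equation}
After rescaling the right action of each $E_i$ by $\la_i^{-2}$, this is the adjoint action of the Borel Hopf subalgebra. So it extends to an action of $A$. The coinvariants of degree $\ga$ are obtained by imposing
\begin{equation}\label{coinv}
pa=t_\ga(|a|)\,ap\qquad(a\in A,\ |a|+|p|=\ga).
\end{equation}

\begin{lem}\label{lem:dual}
For $f\in M=A^*$ and homogeneous $x\in A$,
\[
(E_if)(x)=\frac{\la_i\,q^{-(\al_i,|x|)}}{q_i-q_i^{-1}}\,f\big(\ad(E_i)x\big).
\]
Thus, up to rescaling the $E_i$, the dual $A$-module $M^*$ is $A$ with the action \eqref{ad}.
\end{lem}

\begin{proof}
Let $f$ be a monomial in the $F_j$. For an occurrence of $F_i$ in $f$, let $\bar f$ be the monomial with this factor deleted. Let $\ga_L$ and $\ga_R$ be the sums of the roots to its left and right, so that $\ga_L+\ga_R=|x|$. The occurrence contributes $q^{(\al_i,\ga_L)}\bar f(x)$ to $f(E_ix)$ and $q^{(\al_i,\ga_R)}\bar f(x)$ to $f(xE_i)$. Its contribution to $(q_i-q_i^{-1})(E_if)(x)$ is $\big(\la_iq^{-(\al_i,\ga_R)}-\la_i^{-1}q^{(\al_i,\ga_R)}\big)\bar f(x)$. This proves the formula. The last claim follows since the antipode sends $E_i$ to $-K_{-\al_i}E_i$.
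\end{proof}

An endomorphism of $M$ sends $v$ to a singular vector on which the $K_\be$ act by $\la$. The components of such a vector have degrees in $\ZZ\de$. Hence $\End_UM$ consists of the right multiplications by the subalgebra $S=\bigoplus_{n\ge0}S_n$ of $U^-$, where
\[
S_n=\big\{\vp\in (A_{n\de})^*\ \big|\ \vp(xa)=t(|a|)\,\vp(ax)\text{ for homogeneous }x,a\big\}.
\]
Taking $x=1$ shows that $S=\CC$ unless $t(\de)$ is a root of unity. \emph{From now on $t(\de)$ is a root of unity of order $N$.} The critical level is the case $N=1$.

Let $\mathcal C$ be the category of $Q$-graded $U$-modules in which $K_\be$ acts in degree $-\ga$ by $\la(\be)q^{-(\be,\ga)}$. Let $M\langle n\rangle\in\mathcal C$ be the module $M$ with $v$ placed in degree $-n\de$. For $X\in\mathcal C$ put
\[
\Ext^j(M,X)=\bigoplus_n\Ext^j_{\mathcal C}(M\langle n\rangle,X).
\]
Frobenius reciprocity and duality give an $S$-linear isomorphism
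\begin{equation}\label{tor}
\Ext^j(M,M)\cong\Big(\bigoplus_n\Tor_j^A(\CC,M^*)_{n\de}\Big)^*.
\end{equation}

\subsection{Universal $R$-matrix and $L$-operators}
Let $\Theta=\sum b^*\ot b$ be the canonical element of the completed product $U^-\ot A$. Up to a factor that depends multiplicatively on the degree, it is the universal $R$-matrix without its Cartan part \cite[Ch.~4]{Lu}. For a finite-dimensional $U$-module $V$ of type 1, let $V(z)$ be its twist by $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$. The \emph{$L$-operator} of $V$ is
\[
L_V(z)=(\mathrm{id}\ot\pi_{V(z)})\,\Theta\in (U^-\ot\End V)[[z]].
\]

\section{Gauss decomposition}

\subsection{Gaussian factors}
Call an additive map $\vt:Q\to\RR$ \emph{generic} if its kernel is $\ZZ\de$, and fix such a map. It defines a translation invariant total order on $Q$: we set $\ga\succ0$ if $\vt(\ga)>0$ or $\ga\in\ZZ_{<0}\de$. Note that $\ga\in Q_+$ and $\ga\succ0$ imply $\vt(\ga)>0$.

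Let $\bD_\be(x)$ be the component of $\bD(x)$ in $A_\be\ot A$. Define
\[
G_\be=\{x\in A\mid \bD_\ga(x)=0\text{ for all }\ga\succ\be\},
\]
and put $A^>=\bigoplus_\be(A_\be\cap G_\be)$ and $A^\le=G_0$. The filtration $G$ is finite in each degree of $A$. Since $\bD(x)$ contains the terms $1\ot x$ and $x\ot1$, we have $\vt>0$ on the nonzero degrees of $A^>$, and $\vt\le0$ on the degrees of $A^\le$.

\begin{prop}\label{prop:gauss}
\emph{(i)} We have $G_\be G_\ga\subset G_{\be+\ga}$ and $\bD(G_\be)\subset G_\be\ot A$. In particular, $A^>$ and $A^\le$ are subalgebras.

\emph{(ii)} Multiplication $A^>\ot A^\le\to A$ is bijective, and $G_\be=\bigoplus_{\ga\preceq\be}A^>_\ga A^\le$.

\emph{(iii)} The algebra $\gr A$ is $A^>\ot A^\le$ with the product \eqref{braid}.

\emph{(iv)} For $a,c\in A^>$ and $b,d\in A^\le$ we have $(ab,cd)=(a,c)(b,d)$.
\end{prop}

\begin{proof}
Part (i) follows from the multiplicativity and coassociativity of $\bD$.

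Let $x\in G_\be$, and consider the iterated coproduct of $x$. A component whose first degree is $\ga$ is computed from $\bD_\ga(x)$, so it vanishes for $\ga\succ\be$. A component whose first two degrees are $\be,\ga$ is computed from $\bD_{\be+\ga}(x)$, so it vanishes for $\ga\succ0$. Hence $\bD_\be(x)\in A^>_\be\ot A^\le$, and the maps $\bD_\be$ define an injective homomorphism $\gr A\to A^>\ot A^\le$.

For $a\in A^>_\be$ and $b\in A^\le$, the top components of $\bD(a)$ and $\bD(b)$ are $a\ot1$ and $1\ot b$. So $\bD_\be(ab)=a\ot b$, which proves (ii) and (iii).

In (iv) we may assume by symmetry that $|a|\succeq|c|$. Then $(ab,cd)=(a\ot b,\bD_{|a|}(cd))$. This is zero if $|a|\succ|c|$, and equals $(a,c)(b,d)$ if $|a|=|c|$.
\end{proof}

\subsection{The diagonal factor}
Put $A^0=\bigoplus_{n\ge0}A^\le_{n\de}$, and for $x\in A^0$ let $\Delta_0(x)=\sum_k\bD_{k\de}(x)$.

\begin{prop}\label{prop:diag}
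\emph{(i)} $(A^0,\Delta_0)$ is a connected graded Hopf algebra in the ordinary sense, and the form identifies it with its dual. Restriction $S\to(A^0)^*$ is an algebra homomorphism.

\emph{(ii)} $\ch A^0=\prod_{n\ge1}(1-e^{n\de})^{-m_n}$.

\emph{(iii)} For some generic $\vt$ we have $A^0=\Hc$.
\end{prop}

\begin{proof}
(i) Let $x\in A^0$. The first factors of $\bD_{k\de}(x)$ lie in $A^0$ by Proposition~\ref{prop:gauss}(i). If $\ga\in Q_+$ and $\ga\succ0$, then $k\de+\ga\succ0$, so by coassociativity the second factors also lie in $A^0$.

All first factors of $\bD(x)$ have $\vt\le0$. A sum of such degrees lies in $\ZZ\de$ only if each summand does, so $\Delta_0$ is multiplicative. The braiding is trivial because $\de$ is in the radical. The form is nondegenerate on $A^0$ by Proposition~\ref{prop:gauss}(iv). The elements of $S$ vanish in degrees outside $\ZZ\de$, so restriction respects products.

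(ii) We have $\log\ch A=\log\ch A^>+\log\ch A^\le$, and the two summands are supported where $\vt>0$ and $\vt\le0$. Thus $\ch A^\le$ is the product of the factors in (F2) with $\vt(\al)\le0$. Now take the part supported on $\ZZ\de$.

(iii) Choose $\vt$ positive on the class of roots that stands on the left in (F2). A basis monomial $xh\bar x$ of degree $n\de$ that is not in $\Hc$ has $\vt(|x|)>0$, so it is orthogonal to $A^0$. Hence $A^0\subset\Hc$, and (ii) gives equality.
\end{proof}

\begin{remark}\label{rem:FHE}
By Proposition~\ref{prop:gauss}(iv), $\Theta=\Theta^>\Theta^\le$, where the factors are the canonical elements of $A^>$ and $A^\le$. Order the weight spaces of $V$ by $\vt$. The first factor becomes block unitriangular, and the second becomes block triangular in the opposite direction. This is a Gauss decomposition $L_V(z)=F(z)H(z)E(z)$, in which $H(z)$ is the image of the canonical element of $A^0$. For $\vt$ as in (iii) it is the decomposition coming from \cite{KT,Da1,Da2}.
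\end{remark}

\begin{defin}
A generic $\vt$ is \emph{adapted} to $t$ if $\vt(\ga)>0$ for every $\ga\in Q\setminus\ZZ\de$ such that $t(\ga)=q^{(\ga,\ga)}$.
\end{defin}

Since $q$ is not a root of unity, there is a homomorphism $\nu:\CC^\times\to\RR$ with $\nu(q)=1$. We fix one.

\begin{lem}
There is a generic $\vt$ adapted to $t$.
\end{lem}

\begin{proof}
The additive map $\eta=\nu\circ t$ vanishes on $\de$. Each $\ga$ in the definition satisfies $\eta(\ga)=(\ga,\ga)>0$. This equation has finitely many solutions in $Q/\ZZ\de$, where the form is positive definite. So every generic $\vt$ close enough to $\eta$ is adapted.
\end{proof}

\section{Twisted Hochschild complexes}

\subsection{A vanishing lemma}
Let $B$ be a connected $Q_+$-graded algebra, $\bar B=B/\CC$, and let $\sigma$ be a character of $Q$. The normalized twisted Hochschild complex has terms $C_j(B,\sigma)=B\ot\bar B^{\ot j}$ and differential
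\begin{multline*}
\partial(x_0\ot\dots\ot x_j)=\sum_{k=0}^{j-1}(-1)^kx_0\ot\dots\ot x_kx_{k+1}\ot\dots\ot x_j\\
+(-1)^j\sigma(|x_j|)\,x_jx_0\ot x_1\ot\dots\ot x_{j-1}.
\end{multline*}
Put $\tau(x_0\ot\dots\ot x_j)=(-1)^j\sigma(|x_j|)\,x_j\ot x_0\ot\dots\ot x_{j-1}$. The Connes operator $\mathsf B=1\ot\sum_{k=0}^j\tau^k$ satisfies $\partial\mathsf B+\mathsf B\partial=1-\sigma(\ga)$ in degree $\ga$; see \cite{GJ}. So the complex is acyclic in degree $\ga$ unless $\sigma(\ga)=1$.

\begin{lem}\label{lem:braided}
Let $B=B_1\ot B_2$ with the product \eqref{braid}. The component of $C_\bullet(B,\sigma)$ of degree $\be$ in $B_1$ and degree $\ga$ in $B_2$ is acyclic unless $\sigma(\ga)q^{(\be,\ga)}=1$.
\end{lem}

\begin{proof}
Send a chain $a_0b_0\ot\dots\ot a_jb_j$, with $a_k\in B_1$ and $b_k\in B_2$, to the same chain for the ordinary tensor product of algebras, multiplied by $\prod_{k<l}q^{(|b_k|,|a_l|)}$. This map intertwines the inner faces. It changes the coefficient of the last face by the factor $q^{(|b_j|,\be)-(|a_j|,\ga)}$.

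Our complex is therefore a component of the Hochschild complex of the ordinary tensor product, with twist $\sigma_1=\sigma q^{-(\cdot,\ga)}$ on $B_1$ and $\sigma_2=\sigma q^{(\cdot,\be)}$ on $B_2$. By the K\"unneth formula its homology is that of $C_\bullet(B_1,\sigma_1)_\be\ot C_\bullet(B_2,\sigma_2)_\ga$. The second factor is acyclic unless $\sigma_2(\ga)=1$.
\end{proof}

\subsection{A resolution of the dual Verma module}
Let $P_j=A\ot\bar A^{\ot j}\ot A$ be the normalized bar resolution of the bimodule $A$. It has the diagonal coaction $P_j\to P_j\ot A$,
\[
x_0\ot\dots\ot x_{j+1}\mapsto\sum\Big(\prod_{k<l}q^{(|x''_k|,|x'_l|)}\Big)\,(x_0'\ot\dots\ot x_{j+1}')\ot x_0''\cdots x_{j+1}'',
\]
which we write as $p\mapsto\sum p'\ot p''$. For $\vp\in S$ put $D_\vp(p)=\sum p'\vp(p'')$. This is an action of $S$. It commutes with the differential, because $\bD$ is multiplicative. It lifts the action $x\mapsto\sum x'\vp(x'')$ on $A$, which is dual to the action of $S$ on $M$.

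\begin{lem}\label{lem:res}
With the action \eqref{ad}, $P_\bullet$ is a resolution of $M^*$ by free $A$-modules, and the operators $D_\vp$ are $A$-linear. The complex of coinvariants is
\[
C_\bullet=\bigoplus_\ga C_\bullet(A,t_\ga)_\ga,
\]
and $S$ acts on it through the diagonal coaction.
\end{lem}

\begin{proof}
Let $\vp\in S_n$. Since $\de$ is in the radical,
\begin{align*}
D_\vp(E_ip)&=E_iD_\vp(p)+\sum q^{(\al_i,|p'|)}p'\,\vp(E_ip''),\\
D_\vp(pE_i)&=D_\vp(p)E_i+\sum p'\,\vp(p''E_i).
\end{align*}
In both sums $|p'|=|p|+\al_i-n\de$. Therefore
\[
[D_\vp,\ad(E_i)]\,p=q^{(\al_i,|p|)}\sum p'\big(q_i^2\vp(E_ip'')-\la_i^{-2}\vp(p''E_i)\big),
\]
which is zero by the definition of $S_n$.

By \eqref{coinv}, the coinvariants of $P_j$ are identified with $A\ot\bar A^{\ot j}\ot1$. This gives the stated differential and the stated action of $S$. By the graded Nakayama lemma, $P_j$ is a quotient of the free module $A\ot C_j$. The two have the same character, so $P_j$ is free.
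\end{proof}

\subsection{Reduction to the diagonal factor}
The filtration $G$ induces a filtration of $C_\bullet$. By Proposition~\ref{prop:gauss}(i) it is stable under $\partial$ and $S$. By Proposition~\ref{prop:gauss}(iii),
\[
\gr C_\bullet=\bigoplus_{\be,\ga}C_\bullet^{\be,\ga},
\]
where $\be$ is the total degree in $A^>$ and $\ga$ is the total degree in $A^\le$. An element of $S_n$ maps $C_\bullet^{\be,\ga}$ to $C_\bullet^{\be,\ga-n\de}$.

\begin{prop}\label{prop:red}
Suppose that $\vt$ is adapted to $t$.

\emph{(i)} If $\ga\notin\ZZ\de$, then $C_\bullet^{\be,\ga}$ is acyclic.

\emph{(ii)} For all $\be$ and $j$, the space $\bigoplus_nC_j^{\be,n\de}$ is a cofree $A^0$-comodule, on which $S$ acts through the restriction $S\to(A^0)^*$.

\emph{(iii)} The inclusion of $C_\bullet(A^0,t)$ into the part of $C_\bullet$ with degrees in $\ZZ\de$ is an $S$-linear quasi-isomorphism.
\end{prop}

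\begin{proof}
(i) If the complex is nonzero, then $\vt(\ga)<0$. Since $\vt$ is adapted,
\[
t_{\be+\ga}(\ga)\,q^{(\be,\ga)}=t(\ga)\,q^{-(\ga,\ga)}\ne1,
\]
and Lemma~\ref{lem:braided} applies.

(ii) The space is spanned by chains $a_0b_0\ot\dots\ot a_jb_j$ with $a_k\in A^>$ and $b_k\in A^\le$. The numbers $\vt(|b_k|)$ are nonpositive with sum zero, so all $b_k$ lie in $A^0$.

Consider a term $a_k'\ot a_k''$ of $\bD(a_k)$ other than $a_k\ot1$. We have $a_k'\in G_{|a_k|}$, and $\bD_{|a_k|}(a_k')=0$ for degree reasons. So $a_k'$ lies in a lower step of the filtration, and this term does not contribute to $\gr C_j$. In the remaining terms of $D_\vp$, the degrees $|b_k'|$ have $\vt\le0$ and sum in $\ZZ\de$, so each lies in $\ZZ\de$. Thus $D_\vp$ acts by
\[
a_0b_0\ot\dots\ot a_jb_j\mapsto\sum a_0b_0'\ot\dots\ot a_jb_j'\ \vp(b_0''\cdots b_j''),
\]
with the coproducts taken in the sense of $\Delta_0$.

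Singling out the factor $b_0$ presents this comodule as $A^0\ot Y$ with the diagonal coaction, where $Y$ is a graded comodule. The unitriangular map $b\ot y\mapsto\sum y'\ot by''$ identifies it with the cofree comodule $Y\ot A^0$.

(iii) Suppose that $\be+\ga\in\ZZ\de$. If $\be\ne0$, then $\vt(\be)>0$, so $\ga\notin\ZZ\de$ and the layer is acyclic by (i). The layer $\be=0$ is the lowest step of the filtration, and it equals $C_\bullet(A^0,t)$.
\end{proof}

\section{Structure of the Verma modules}

\subsection{Endomorphisms and self-extensions}

\begin{lem}\label{lem:comm}
For every generic $\vt$, the Hopf algebra $A^0$ is the symmetric algebra of its space $\mathfrak p$ of primitive elements, and $\dim\mathfrak p_{n\de}=m_n$.
\end{lem}

\begin{proof}
Take an auxiliary character $t$ with $t(\de)=1$, whose values on a basis of $Q/\ZZ\de$ are, together with $q$, multiplicatively independent. Every generic $\vt$ is adapted to it. By Proposition~\ref{prop:red}(iii) in homological degree zero, the character of $A^0/[A^0,A^0]$ does not depend on $\vt$. Neither does the character of $A^0$, by Proposition~\ref{prop:diag}(ii).

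Since $A^0$ is commutative for one $\vt$ by Proposition~\ref{prop:diag}(iii), it is commutative for all. Being self-dual, it is also cocommutative. The Milnor--Moore theorem gives $A^0=\mathrm{Sym}(\mathfrak p)$, and the character gives the dimensions.
\end{proof}

We return to the given $t$, and fix $\vt$ adapted to it.

\begin{thm}\label{thm:end}
The algebra $\End_UM\cong S$ is a polynomial algebra with $m_n$ generators in each degree $n>0$ divisible by $N$, and with no other generators. Restriction $S\to(A^0)^*$ is injective, and it is bijective at the critical level. For all $j$ there is an isomorphism of graded $S$-modules
\[
\Ext^j(M,M)\cong\Omega_S^j.
\]
In particular, these modules are free.
\end{thm}

\begin{proof}
Let $\mathfrak p'$ be the sum of the $\mathfrak p_{n\de}$ with $N\mid n$. Let $A'=\mathrm{Sym}(\mathfrak p')$, viewed as a quotient Hopf algebra of $A^0$.

Let $p\in\mathfrak p_{n\de}$ be nonzero, with $N\nmid n$. The homology of $C_\bullet(\CC[p],t)$ is computed by the two-term complex given by multiplication by $(1-t(n\de))p$ on $\CC[p]$. It is therefore $\CC$, in degree zero. By the K\"unneth formula, the projection $C_\bullet(A^0,t)\to C_\bullet(A',1)$ is a quasi-isomorphism.

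Combine this with Proposition~\ref{prop:red}(iii). In homological degree zero we find that restriction is an isomorphism from $S$ onto $(A')^*\subset(A^0)^*$. This proves the assertions about $S$, and it also shows that the projection is $S$-linear.

By the Hochschild--Kostant--Rosenberg theorem, $H_j(C_\bullet(A',1))=A'\ot\Lambda^j\mathfrak p'$ is spanned by the forms $a\,dp_1\cdots dp_j$ with $p_k\in\mathfrak p'$. The diagonal coaction is induced by the translation action of $\operatorname{Spec}A'$ on itself, which fixes each $dp_k$. Hence the dual $S$-module is $S\ot\Lambda^j(\mathfrak p')^*\cong\Omega^j_S$. By \eqref{tor} and Lemma~\ref{lem:res}, it is $\Ext^j(M,M)$.
\end{proof}

\subsection{Freeness}
Let $S_+$ be the augmentation ideal of $S$. Following \cite{AF}, we call $\overline M=M/S_+M$ the \emph{restricted Verma module}.

\begin{thm}\label{thm:free}
The module $M$ is free over $S$. Consequently,
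\begin{equation}\label{char}
\ch\overline M=\prod_{\al>0\text{ real}}(1-e^{-\al})^{-1}\prod_{n\ge1,\ N\nmid n}(1-e^{-n\de})^{-m_n}.
\end{equation}
\end{thm}

\begin{proof}
Consider cochain complexes $X$ of graded $S$-modules, with $X^j=0$ for $j<0$, whose degrees lie in $-Q_+$ and which are finite-dimensional in each degree. Let $\mathsf K(X)$ be the total Koszul complex of $X$ with respect to the generators of $S$, with the $k$-th exterior power in cohomological degree $-k$. Call $X$ \emph{good} if $\mathsf K(X)$ has no cohomology in negative degrees.

Goodness is invariant under quasi-isomorphisms. Acyclic complexes and complexes of free modules are good. If $X$ has a filtration by subcomplexes of $S$-modules, finite in each degree and with good layers, then $X$ is good.

The algebra $(A^0)^*$ is free over $S=(A')^*$. So by Proposition~\ref{prop:red}(i) and (ii), the dual of each layer of $C_\bullet$ is the direct sum of an acyclic complex and a complex of free $S$-modules. Hence $C_\bullet^*$ is good.

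Let $A_k$ be the part of $A$ of height $k$, and filter $P_\bullet$ by the subcomplexes $\ad(A_{\ge k})P_\bullet$. By Lemma~\ref{lem:res} they are stable under $S$, and the layers are isomorphic to $A_k\ot C_\bullet$ as complexes of $S$-modules. Hence $P_\bullet^*$ is good, and so is the quasi-isomorphic module $M$.

This says that $\Tor_k^S(M,\CC)=0$ for $k>0$, so the graded module $M$ is free. Dividing $\ch M$ by $\ch S$ gives \eqref{char}.
\end{proof}

\subsection{The Kac--Kazhdan formula}
We recall the Shapovalov determinant \cite{DK}, \cite[\S4.1]{Jo}. In degree $-\ga$ it is, up to a nonzero constant and a monomial in the $\la_i$,
\[
\prod_{\al>0}\prod_{m\ge1}\big(t(\al)-q^{m(\al,\al)}\big)^{\mult\al\,\cdot\,\dim A_{\ga-m\al}}.
\]
The formula is usually stated over $\CC(q)$. It specializes to our $q$ because the constant is, up to a unit, the determinant of the form (F1) on $A_\ga$. As in \cite{KK}, the deformation $\la_i\mapsto\la_ie^\varepsilon$ gives a filtration $M\supset M^1\supset M^2\supset\cdots$, where $M^1$ is the maximal submodule and
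\begin{equation}\label{jantzen}
\sum_{k\ge1}\ch M^k=\sum_{\substack{\al>0,\ m\ge1\\ t(\al)=q^{m(\al,\al)}}}\mult\al\cdot e^{-m\al}\ch M.
\end{equation}

\begin{thm}\label{thm:KK}
The module $\overline M$ is simple if and only if
\begin{equation}\label{generic}
t(\al)\ne q^{m(\al,\al)}\quad\text{for all real roots }\al>0\text{ and all }m\ge1.
\end{equation}
In this case the simple quotient $L$ of $M$ has the character \eqref{char}, and all singular vectors of $M$ lie in $Sv$. At the critical level,
\[
\ch L=\prod_{\al>0\text{ real}}(1-e^{-\al})^{-1}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:free}, $M$ has a filtration whose layers are shifts of $\overline M$ by multiples of $\de$. Suppose that \eqref{generic} fails for $(\al,m)$. By \eqref{jantzen}, $M$ has a simple subquotient with highest vector in degree $-m\al\notin\ZZ\de$. So $\overline M$ is not simple.

Assume \eqref{generic}. Then only imaginary roots occur in \eqref{jantzen}. By induction on the height, every simple subquotient of $M$ is a shift of $L$ by a multiple of $\de$. So all singular vectors of $M$ and of $\overline M$ have degrees in $\ZZ\de$. It remains to show that $\Ext^0(M,\overline M)=\CC$.

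List the generators $s_1,s_2,\dots$ of $S$ by increasing degree, and put $M_k=M/(s_1,\dots,s_k)M$. We claim that
\[
\Ext^j(M,M_k)\cong\Omega_S^j/(s_1,\dots,s_k)\,\Omega_S^j\quad\text{for all }j.
\]
For $k=0$ this is Theorem~\ref{thm:end}. The element $s_k$ acts injectively on $M_{k-1}$ by Theorem~\ref{thm:free}, and on every $\Ext^j(M,M_{k-1})$ by the induction hypothesis. The long exact sequence thus breaks into short exact sequences, which proves the claim.

In each degree $M_k$ agrees with $\overline M$ for large $k$. Hence $\Ext^0(M,\overline M)=S/S_+=\CC$.
\end{proof}

\section{Central currents and singular vectors}

In this section $\gh$ is untwisted and $t(\de)=1$. Let $\Phi^+$, $\Lambda$ and $W$ be the positive roots, the weight lattice and the Weyl group of the underlying simple Lie algebra. Let $\omega_1,\dots,\omega_r$ be the fundamental weights and $\rho=\sum\omega_i$.

\subsection{Traces of $L$-operators}
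Choose a character $y$ of $\Lambda$ that extends $t^{-1}$ from $Q/\ZZ\de$. It acts on the weight space $V_\mu$ of a module $V$ by $y(\mu)$. Put
\[
\vp_V(z)=\tr_V\big(L_V(z)\,y\big)=\sum_{n\ge0}\vp_{V,n}z^n.
\]
As a functional, $\vp_{V,n}(x)=\tr_V(xy)$ for $x\in A_{n\de}$. Cyclicity of the trace gives $\vp_{V,n}\in S_n$. Since $K_\de$ acts trivially on finite-dimensional modules of type 1, for $x\in A$ we have
\begin{equation}\label{mult}
\big(\vp_{V_1}(z_1)\cdots\vp_{V_k}(z_k)\big)(x)=\tr_{V_1(z_1)\ot\dots\ot V_k(z_k)}(xy).
\end{equation}

The current $\ell_V(z)$ of \cite{RS,DE} is the quantum trace over $V(z)$ of the product of the universal $R$-matrix and its flip. On the vector $v$, the factor whose first component lies in $A$ reduces to its Cartan part. The two Cartan parts and the twist in the quantum trace combine to $y$. Hence
\[
\ell_V(z)\,v=\vp_V(cz)\,v
\]
for a constant $c\ne0$. The opposite choice of coproduct replaces $V$ by a twisted dual, which does not affect the statements below.

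\subsection{A determinant formula}
We use the following results on $q$-characters \cite{FR2,FM}.

Suitable multiples $p_{j,n}\in\Hc$ of the imaginary root vectors $(1\le j\le r,\ n\ge1)$ act on $V$ as multiples of the Drinfeld--Cartan generators. Their joint generalized eigenspaces are labelled by the monomials $\prod Y_{j,a}^{u_{j,a}}$ of the $q$-character $\chi_q(V)$. Such an eigenspace has weight $\sum u_{j,a}\omega_j$, and $p_{j,n}$ has the eigenvalue $\sum_au_{j,a}a^n$ on it. The map $\chi_q$ is multiplicative.

For each $j$, $\chi_q(V)$ is a polynomial in the $Y_{k,a}^{\pm1}$ with $k\ne j$ and in the binomials $Y_{j,b}(1+\mathsf A_{j,bq_j}^{-1})$. Here $\mathsf A_{j,bq_j}$ has weight $\al_j$, and it equals $Y_{j,b}Y_{j,bq_j^2}$ times a monomial in variables $Y_{k,bq^s}$ with $k\ne j$, whose exponents do not depend on $b$.

Let $V_i$ be the fundamental module with highest monomial $Y_{i,a_i}$, where $a_i\in\CC^\times$ is arbitrary, and write $\vp_{i,n}=\vp_{V_i,n}$.

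\begin{prop}\label{prop:jac}
For $n\ge1$,
\[
\det\big(\vp_{i,n}(p_{j,n})\big)_{i,j=1}^r=(a_1\cdots a_r)^n\,y(\rho)\prod_{\al\in\Phi^+}\big(1-q^{n(\al,\al)}y(\al)^{-1}\big).
\]
\end{prop}

\begin{proof}
Let $J(y)$ be the determinant, and let $D(y)$ be the right-hand side without the factor $(a_1\cdots a_r)^n$. Both are Laurent polynomials in the $y_k=y(\omega_k)$.

For $\xi\in\CC^r$, consider the homomorphism
\[
Y_{k,a}\mapsto y_k(1+\epsilon\,\xi_ka^n)
\]
to $\CC[\epsilon]/(\epsilon^2)$. It sends $\chi_q(V_i)$ to $\vp_{i,0}+\epsilon\sum_k\vp_{i,n}(p_{k,n})\xi_k$.

Fix $j$, and put $w=y(\al_j)^{-1}$ and $\kappa=q_j^{2n}$. The image of $Y_{j,b}(1+\mathsf A_{j,bq_j}^{-1})$ is
\[
y_j(1+w)+\epsilon\,b^ny_j\big((1-\kappa w)\xi_j-w\,l(\xi)\big),
\]
where $l(\xi)$ is a linear form in the $\xi_k$ with $k\ne j$, independent of $b$ and $y$. Replacing $y$ by $s_jy$ changes $y_j$ to $y_jw$ and $w$ to $w^{-1}$, and it fixes the other $y_k$. For the pair $(s_jy,\xi')$ the image is therefore
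\[
y_j(1+w)+\epsilon\,b^ny_j\big((w-\kappa)\xi'_j-l(\xi')\big).
\]
For $w\ne\kappa$, the two homomorphisms thus agree on all $q$-characters if
\[
\xi'_k=\xi_k\quad(k\ne j),\qquad \xi_j'=\frac{(1-\kappa w)\xi_j+(1-w)\,l(\xi)}{w-\kappa}.
\]
Taking determinants gives $J(s_jy)=J(y)\,(w-\kappa)/(1-\kappa w)$. The function $D$ obeys the same rule, so $J/D$ is $W$-invariant.

A polar component of $J/D$ would lie in a divisor $y(\al)=q^{n(\al,\al)}$ with $\al\in\Phi^+$. Its image under $s_\al$ would be a polar component contained in $y(\al)=q^{-n(\al,\al)}$. But $D$ does not vanish on such a component, because $q$ is not a root of unity. So $J/D$ is a $W$-invariant Laurent polynomial.

All weights occurring in $J$ and $D$ are at most $\rho$. The coefficients of $y(\rho)$ are $(a_1\cdots a_r)^n$ and $1$, respectively. Hence $J/D$ has highest weight $0$, and by invariance it is the constant $(a_1\cdots a_r)^n$.
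\end{proof}

\subsection{Generators of the endomorphism algebra}
Let $F$ be a homogeneous polynomial in variables $X_{i,n}$ of degree $n$ $(1\le i\le r,\ n\ge1)$. Let $F_y\in U^-$ be its value at $X_{i,n}=\vp_{i,n}$, where we now record the dependence on $y$.

\begin{lem}\label{lem:weyl}
If $F_y=0$, then $F_{wy}=0$ for all $w\in W$.
\end{lem}

\begin{proof}
It suffices to show, for every $y$ and $1\le j\le r$, that $F_{s_jy}=0$ implies $F_y=0$. Let $\vt$ be adapted to $t=y^{-1}|_Q$. Since $F_y\in S$, by Theorem~\ref{thm:end} we need only show that $F_y(x)=0$ for $x\in A^0_{n\de}$.

If $\vt(\al_j)>0$, then $\bD_{\al_j}(x)=0$. If $\vt(\al_j)<0$, then $\bD_{n\de-\al_j}(x)=0$. So $x$ is annihilated by one of the two skew derivations attached to $j$. Let $T_j$ be Lusztig's automorphism. By \cite[Prop.~38.1.6]{Lu}, whose proof applies to any $q$ that is not a root of unity, one of the automorphisms $T=T_j^{\pm1}$ satisfies $T(x)\in A$.

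On a finite-dimensional module, $T$ is conjugation by an operator that acts on the weights by $s_j$. Hence $\tr(xy)=\tr(T(x)\,s_jy)$ on every tensor product $V_{i_1}(z_1)\ot\dots\ot V_{i_k}(z_k)$. By \eqref{mult}, $F_y$ is a linear combination of Taylor coefficients of such traces, and the combination does not depend on $y$. Therefore $F_y(x)=F_{s_jy}(T(x))=0$.
\end{proof}

We can now answer the question of Ding and Etingof.

\begin{thm}\label{thm:main}
Let $\gh$ be untwisted, let $q$ not be a root of unity, and let $M$ be any Verma module at the critical level. The elements $\vp_{i,n}$ with $1\le i\le r$ and $n\ge1$ are algebraically independent, and they generate $\End_UM$. Equivalently, the singular vectors of $M$ with degrees in $\ZZ\de$ form a free module of rank one over the polynomial algebra in the coefficients of $z,z^2,\dots$ in $\ell_{V_1}(z),\dots,\ell_{V_r}(z)$. If \eqref{generic} holds, these are all the singular vectors of $M$.
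\end{thm}

\begin{proof}
By Lemma~\ref{lem:weyl}, in proving independence we may replace $y$ by any $W$-conjugate. Choose the conjugate for which $\nu(y(\al))\le0$ for all $\al\in\Phi^+$. Since $\nu(q^{n(\al,\al)})>0$, all the determinants of Proposition~\ref{prop:jac} are then nonzero.

Make $\Hc=\CC[p_{j,n}]$ a Hopf algebra by declaring the $p_{j,n}$ primitive. Its dual $\Hc^*$ is a polynomial algebra, whose space of indecomposables is dual to the span of the $p_{j,n}$. By \eqref{mult} and the multiplicativity of $q$-characters, $F\mapsto F_y|_{\Hc}$ is a graded algebra homomorphism $\CC[X_{i,n}]\to\Hc^*$. It is bijective on indecomposables because the determinants are nonzero, so it is an isomorphism. Thus $F_y\ne0$ whenever $F\ne0$, which proves independence for every $y$.

Since $m_n=r$, Theorem~\ref{thm:end} shows that $\CC[X_{i,n}]$ and $S$ have the same character. So the $\vp_{i,n}$ generate $S$. The last assertion is part of Theorem~\ref{thm:KK}.
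\end{proof}

\begin{remark}
The algebraic closure of $\CC((\hbar))$ is isomorphic to $\CC$ as a field. So the theorem includes the formal setting of \cite{DE}, where $q=e^\hbar$ and $\la(\be)=q^{(\mu,\be)}$. There \eqref{generic} says that $\langle\mu+\hat\rho,\al^\vee\rangle$ is not a positive integer for any positive real root $\al$, where $\hat\rho$ is the affine Weyl vector. This is the hypothesis of \cite[Cor.~4.2]{DE}, so that corollary holds for every simple Lie algebra.
\end{remark}

\end{document}
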